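# Smoothness-Penalized Estimation of a Random Coefficient Density: Minimax Rates for Every Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper treats estimation of the joint density of the intercept and slopes in a linear regression with random coefficients. Optimal rates have been available only for special laws of the regressors. We determine the minimax mean integrated squared error over Sobolev classes of compactly supported densities, for any number of regressors and any design, random or fixed, up to constants that do not depend on the design. It is attained by minimizing a smoothness-penalized reconstruction error, without knowledge of the design law or of the smoothness. With $d$ regressors of tail index $\beta$ and smoothness $s$, the rate $n^{-2s/(2s+2d+1)}$ known for Cauchy-type designs holds exactly when $\beta<2$. It loses a logarithm at $\beta=2$ and becomes $n^{-2s/(2s+2d+\beta-1)}$ for $\beta>2$. Normal regressors give $(\log n)^{-3s}$, uniform regressors give $(\log n)^{-2s}$, and Poisson regressors give $(\log\log n/\log n)^{2s}$.

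## 1 Introduction

Nonparametric estimation in random coefficient regression goes back to Beran and Hall (1992), who estimated moments of the coefficients, and to Beran, Feuerverger and Hall (1996), who treated it as a problem in tomography. The model has become a standard description of unobserved heterogeneity in econometrics. Its viewing angles are dictated by the regressors, so some angles are seen rarely or never. How well the coefficient density can be estimated is therefore a question about the design, and it has been answered only for particular designs.

In this paper we answer it for all designs when the coefficients are bounded. Theorem 7 expresses the minimax risk through the traces of the inverse moment matrices of the design. Theorem 9 evaluates it for the common families of regressors, and Theorem 11 shows that one data-driven estimator attains it in every case.

Suppose we observe $(X_j,Y_j)\in\mathbb R^d\times\mathbb R$, $j=1,\dots,n$, where
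$$Y_j=A_{j0}+A_{j1}X_{j1}+\dots+A_{jd}X_{jd}.$$
The vectors $A_j\in\mathbb R^{d+1}$ are i.i.d. with density $f$ and are independent of $\mathbf X=(X_1,\dots,X_n)$. The $X_j$ are independent with arbitrary laws, which may be point masses. Put
$$\Theta_j=\frac{(1,X_j)}{\sqrt{1+|X_j|^2}},\qquad U_j=\frac{Y_j}{\sqrt{1+|X_j|^2}}=\Theta_j\cdot A_j .$$
The *design* $P$ is the average of the laws of the $\Theta_j$ on the unit sphere $\mathbb S\subset\mathbb R^{d+1}$. Given $\Theta_j=\theta$, the density of $U_j$ is the Radon transform $R_\theta f(u)=\int_{\theta\cdot a=u}f$.

We write $\tilde v(\omega)=\int e^{-i\omega\cdot a}v(a)\,da$, so that $\widetilde{R_\theta v}(t)=\tilde v(t\theta)$. The $L_2$ norm is $\|\cdot\|$, and $\|v\|_{H^s}^2=(2\pi)^{-d-1}\int(1+|\omega|^2)^s|\tilde v|^2$. The closed ball of radius $r$ about the origin is $B_r$, and $\sigma$ is the uniform probability on $\mathbb S$.

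Hoderlein, Klemelä and Mammen (2010) obtained the rate $n^{-2s/(2s+2d+1)}$ when the directions have a density bounded away from zero, which forces Cauchy-like tails on the regressors. Holzmann and Meister (2020) found the optimal pointwise rate for one regressor with polynomial tails. Gaillac and Gautier (2022) developed minimax and adaptive theory for regressors of limited variation, allowing an unbounded intercept. The last two papers use function classes different from ours, and their theorems are not special cases of ours. Dunker, Mendoza and Reale (2021) studied a penalized likelihood estimator.

The closest work is Hohmann and Holzmann (2016). They considered a white noise idealization with one regressor and a known weight on the angles. Extending Davison (1983), they related the singular values to Toeplitz matrices of the weight, and they gave risk bounds that match in several special cases. Their matrices correspond to the case $d=1$ of those used below. For the regression model itself, we know of no earlier matching bounds for several regressors with polynomial tails lighter than Cauchy, for normal regressors, or for a general design.

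Our estimator adapts the smoothness-penalized deconvolution of Yang et al. (2020) and Kent and Ruppert (2022). That method starts from a preliminary estimate $h_n$ of the observable density $g*f$ and minimizes $\|g*v-h_n\|^2+\alpha\|v^{(m)}\|^2$. Kent and Ruppert analyze it through the multiplier $\overline{\tilde g}/(|\tilde g|^2+\alpha\omega^{2m})$, which stays bounded where $\tilde g$ vanishes. Here the role of $|\tilde g|^2$ is played by a random matrix that may be singular. The penalty lets us bound the expected inverse of that matrix with no condition on the design. It also limits the influence of each observation, which is what our proof of adaptation needs.

Section 2 quantifies the ill-posedness, and Section 3 lists the assumptions. The estimator is introduced in Section 4, its rates are derived in Section 5, and its tuning is treated in Section 6. Supporting facts and the longer proofs are in the appendices.

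## 2 Ill-Posedness of the Problem

Let $\mathcal Q_k$ be the space of homogeneous polynomials of degree $k$ on $\mathbb R^{d+1}$, regarded as a subspace of $L_2(\sigma)$. Its dimension $N_k=\binom{k+d}{d}$ lies between $(k+1)^d/d!$ and $(k+1)^d$. Multiplying by $|\theta|^2$ shows that $\mathcal Q_k\subset\mathcal Q_{k+2}$. Let $\phi_k(\theta)\in\mathbb R^{N_k}$ list an orthonormal basis of $\mathcal Q_k$. Rotation invariance gives $|\phi_k(\theta)|^2=N_k$ for all $\theta\in\mathbb S$. Define
$$\mathbf G_k=\int\phi_k\phi_k^T\,dP,\qquad \tau_k=\operatorname{tr}\mathbf G_k^{-1},$$
with $\tau_k=\infty$ if $\mathbf G_k$ is singular. The design will enter our results only through these numbers.

**Lemma 1.** *Let $\Lambda_k(\vartheta)=\sup\{q(\vartheta)^2:q\in\mathcal Q_k,\ \int q^2dP\le1\}$. Then $\tau_k=\int\Lambda_k\,d\sigma$. Both $\Lambda_k$ and $\tau_k$ are nondecreasing in $k$. Moreover $\tau_0=1$ and $\tau_k\ge N_k$.*

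*Proof.* If $\mathbf G_k$ is invertible, then $\Lambda_k=\phi_k^T\mathbf G_k^{-1}\phi_k$, which integrates to $\tau_k$. Otherwise some nonzero $q$ has $\int q^2dP=0$, and $\Lambda_k=\infty$ almost everywhere. Multiplying $q$ by $\theta\cdot\vartheta$ raises its degree by one, keeps $q(\vartheta)$, and does not increase $\int q^2dP$. This gives monotonicity. The last bound follows from $\operatorname{tr}\mathbf G_k=N_k$ and the inequality of arithmetic and harmonic means. ∎

The next proposition shows that each small eigenvalue of $\mathbf G_k$ yields $k$ perturbations of $f$ that the data can hardly detect. The construction rests on the classical moment conditions for the range of the Radon transform (Helgason, 1965).

**Proposition 2.** *Let $k\ge1$, and let $\lambda_1,\dots,\lambda_{N_k}$ be the eigenvalues of $\mathbf G_k$. There are real, smooth, orthonormal functions $v_{il}$, $1\le i\le k$, $1\le l\le N_k$, supported in $B_{1/8}$ and with integral zero, such that*

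*(i) $\int\|R_\theta v_{il}\|^2\,dP(\theta)\le Ck^{-d}\lambda_l$;*

*(ii) $\|v\|_{H^r}\le C_rk^r\|v\|$ for every $v$ in their span and every $r\ge0$.*

*The constants depend only on $d$ and $r$.*

*Proof.* Fix a nonzero $\chi\in C_c^\infty(0,1)$ with integral zero. The $2k$ functions
$$\chi(16ku-j)+(-1)^k\chi(-16ku-j),\qquad0\le j<2k,$$
have disjoint supports in $(-1/8,1/8)$. Their span contains a $k$-dimensional space $\Psi$ orthogonal to all polynomials of degree below $k$.

For $\psi\in\Psi$, disjointness gives $\|\psi^{(r)}\|=c_rk^r\|\psi\|$ for integers $r\ge-1$, where $\psi^{(-1)}$ is the compactly supported primitive. Hence, for each real $r\ge0$,
$$\int|t|^{2r}|\tilde\psi(t)|^2dt\asymp k^{2r}\|\psi\|^2. \tag{1}$$
The upper bound follows by Hölder's inequality, and the lower bound by Jensen's inequality from the case $r=-1$.

By its vanishing moments and its parity, $\psi=\zeta^{(k)}$ for an even $\zeta\in C_c^\infty(-1/8,1/8)$. For $q\in\mathcal Q_k$, define a real function $v=v[\psi,q]$ by
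$$\tilde v(\omega)=q(i\omega)\,\tilde\zeta(|\omega|).$$
Since $\tilde\zeta$ is even and entire, $\tilde\zeta(\sqrt{z\cdot z})$ is entire on $\mathbb C^{d+1}$. Also $|\operatorname{Im}\sqrt{z\cdot z}|\le|\operatorname{Im}z|$. The Paley–Wiener–Schwartz theorem therefore puts the support of $v$ in $B_{1/8}$. The function is smooth because $\tilde v$ decays rapidly, and its integral is $\tilde v(0)=0$.

We have $\tilde v(t\theta)=q(\theta)\tilde\psi(t)$, so $R_\theta v=q(\theta)\psi$. In polar coordinates,
$$\langle v[\psi,q],v[\psi_*,q_*]\rangle_{H^r}=c_d\int qq_*\,d\sigma\int(1+t^2)^r|t|^d\,\tilde\psi\,\overline{\tilde\psi_*}\,dt. \tag{2}$$
Choose a basis $\psi_i$ of $\Psi$ that is orthonormal for $c_d\int|t|^d\tilde\psi\,\overline{\tilde\psi_*}\,dt$. By (1), $\|\psi_i\|^2\le Ck^{-d}$. Choose an orthonormal basis $q_l$ of $\mathcal Q_k$ with $\int q_l^2dP=\lambda_l$, and set $v_{il}=v[\psi_i,q_l]$. Orthonormality and (i) follow.

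Every element of the span is a sum over $l$ of terms $v[\psi,q_l]$, with $\psi\in\Psi$ depending on $l$. These terms are orthogonal in each $H^r$ by (2), so (1) gives (ii). ∎

## 3 Assumptions

Fix $s>0$. Each result names the assumptions it needs from the following list. The first two concern the target density.

- **(F1)** $f$ belongs to the class $\mathcal F$ of densities supported in $B_{1/2}$ with $\|f\|_{H^s}\le L$.
- **(F2)** Some member of $\mathcal F$ has $H^s$ norm strictly less than $L$.

Any other known bound on $|A_j|$ reduces to (F1) by rescaling $Y_j$. The next assumption concerns the order $m$ of the penalty. It holds for every $s$ if $m=1/2$.

- **(M)** $0<m\le s+1/2$.

The general theory assumes nothing about the design. For explicit rates we take the $X_j$ to be copies of a vector $X$ satisfying one of the following.

- **(G1)** $X$ has a density $g(x)\ge c(1+|x|)^{-d-\beta}$, where $\beta>0$. On some nonempty open cone symmetric about the origin, $g(x)\le C(1+|x|)^{-d-\beta}$.
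- **(G2)** $X$ has a density $g(x)\ge c\exp(-C|x|^\kappa)$, and $\mathbb P(|X|>t)\le C\exp(-ct^\kappa)$, where $\kappa>0$.
- **(G3)** $X$ has a density bounded away from zero on some ball, and its support is not all of $\mathbb R^d$.
- **(G4)** $X$ takes values in $\{0,1,2,\dots\}^d$, and $\mathbb P(X=x)\ge c\exp\{-C|x|\log(2+|x|)\}$ at each such point.

Unless one of (G1)–(G4) is in force, constants $c,C$ depend only on $d,s,m,L$.

## 4 The Estimator

Let $w(u)$ be the $d$-dimensional volume of the slice $\{a\in B_1:\theta\cdot a=u\}$, a multiple of $(1-u^2)^{d/2}$. Let $p_0,p_1,\dots$ be the orthonormal polynomials for $w$. They are bounded on $[-1/2,1/2]$ by a constant $b$ depending only on $d$ (Fact 2).

By Fact 1, each $v\in L_2(B_1)$ has coordinates $\mathbf v_k\in\mathbb R^{N_k}$, $k\ge0$, in an orthonormal polynomial basis, for which
$$\int v(a)p_k(\theta\cdot a)\,da=N_k^{-1/2}\,\mathbf v_k^T\phi_k(\theta),\qquad\|v\|^2=\sum_k|\mathbf v_k|^2. \tag{3}$$

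**Definition 1.** With $\ell_k=1+k(k+d+1)$, the **smoothness penalty** of order $m$ is $J_m(v)=\sum_k\ell_k^m|\mathbf v_k|^2$.

The $\ell_k$ are the eigenvalues of $v\mapsto v-\nabla\cdot\{(\mathbf I-aa^T)\nabla v\}$ on the ball, so $J_m$ measures $m$ derivatives. For example, $J_1(v)=\int_{B_1}\{v^2+|\nabla v|^2-(a\cdot\nabla v)^2\}$.

**Definition 2.** For an integer $K\ge1$, let $h_j^K=w\sum_{k<K}p_k(U_j)p_k$, the series estimate of $R_{\Theta_j}f$ from the single observation $U_j$. The **smoothness-penalized estimate** of $f$ is
$$f_n^K=\operatorname*{arg\,min}_{v\in L_2(B_1)}\ \frac1n\sum_{j=1}^n\int_{-1}^1\frac{(R_{\Theta_j}v-h_j^K)^2}{w}\,du+\frac1nJ_m(v).$$

### 4.1 Representation of the estimator

Put
$$\mathbf W_k=\sum_j\phi_k(\Theta_j)\phi_k(\Theta_j)^T,\qquad\mu_k=\ell_k^mN_k,\qquad\mathbf M_k=(\mathbf W_k+\mu_k\mathbf I)^{-1}.$$
The matrix $\mathbf M_k$ is the counterpart of the deconvolution multiplier. We measure its size by the observable quantities
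$$z_k=N_k\operatorname{tr}\mathbf M_k,\qquad V_K=K\max_{k<K}z_k.$$

**Theorem 3** (Form and stability of the solution). *For every design and every $m>0$:*

*(i) $f_n^K$ is unique. Its coordinates are $N_k^{1/2}\mathbf M_k\sum_jp_k(U_j)\phi_k(\Theta_j)$ for $k<K$, and zero for $k\ge K$.*

*(ii) $\|\mathbf M_k\|\le1/\mu_k$ and $V_K\le K^{d+1}$.*

*(iii) $\mathbb E\mathbf M_k\preceq(\tfrac n2\mathbf G_k+\mu_k\mathbf I)^{-1}$, and hence $\mathbb Ez_k\le2N_k\tau_k/n$.*

*(iv) $\mathbb EV_K\le CK^{d+1}\tau_{K-1}/n$, with $C$ depending only on $d$ and $m$.*

*Remark.* Part (iii) fails without the penalty. For Poisson regressors and $k\ge1$, the matrix $\mathbf G_k$ is invertible, but $\mathbf W_k$ is singular with positive probability. A related use of the Sherman–Morrison formula in ridge regression appears in Mourtada and Rosasco (2022).

*Proof.* **(i)** Expand $(R_{\Theta_j}v-h_j^K)/w$ in the basis $p_k$ of $L_2(w)$. By (3), $n$ times the objective equals
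$$\sum_k\Big[\sum_j\big\{N_k^{-1/2}\mathbf v_k^T\phi_k(\Theta_j)-1_{k<K}\,p_k(U_j)\big\}^2+\ell_k^m|\mathbf v_k|^2\Big].$$
Each summand is a strictly convex quadratic in $\mathbf v_k$ with the stated minimizer.

**(ii)** The first bound holds because $\mathbf W_k\succeq0$. It gives $z_k\le N_k\le(k+1)^d$.

**(iii)** Let $\mathbf C\succeq\mu_k\mathbf I$ be fixed, and let $\phi=\phi_k(\Theta_j)$. Then $\phi^T\mathbf C^{-1}\phi\le N_k/\mu_k\le1$. The Sherman–Morrison formula gives
$$\mathbb E(\mathbf C+\phi\phi^T)^{-1}\preceq\mathbf C^{-1}-\tfrac12\mathbf C^{-1}\mathbb E[\phi\phi^T]\,\mathbf C^{-1}\preceq(\mathbf C+\tfrac12\mathbb E\phi\phi^T)^{-1}.$$
The second step is $1-x\le(1+x)^{-1}$, applied to $\frac12\mathbf C^{-1/2}\mathbb E[\phi\phi^T]\mathbf C^{-1/2}$. Now replace the summands of $\mathbf W_k$ one at a time by half their expectations, conditioning on the remaining ones. Since $\mathbb E\mathbf W_k=n\mathbf G_k$, this proves (iii).

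**(iv)** Let $k\le k'\le2k$, with $k'-k$ even. Since $\mathcal Q_k\subset\mathcal Q_{k'}$, the matrix $\mathbf W_k$ is a compression of $\mathbf W_{k'}$. Its $i$th smallest eigenvalue is therefore at least that of $\mathbf W_{k'}$. As $\mu_k\le\mu_{k'}$,
$$\ell_k^mz_k=\operatorname{tr}(\mu_k\mathbf M_k)\le\operatorname{tr}(\mu_{k'}\mathbf M_{k'})=\ell_{k'}^mz_{k'},$$
so $z_k\le4^mz_{k'}$.

Put $K^{(i)}=\lceil K/2^i\rceil$ for $0\le i\le\lceil\log_2K\rceil$. For each $k<K$, take the largest $i$ with $K^{(i)}>k$. Then one of $K^{(i)}-1$ and $K^{(i)}-2$ is such a $k'$. Summing (iii) over these indices and using Lemma 1 gives
$$\mathbb E\max_{k<K}z_k\le\frac{C\tau_{K-1}}n\sum_i(K^{(i)})^d\le\frac{CK^d\tau_{K-1}}n.\qquad∎$$

### 4.2 Decomposing the error

Let $f^K=\mathbb E[f_n^K\mid\mathbf X]$ and $\xi_K=f_n^K-f^K$. By (3) and Theorem 3(i), $f^K$ has coordinates $\mathbf M_k\mathbf W_k\mathbf f_k$ for $k<K$. We bound the random error $\xi_K$ first and the systematic error $f^K-f$ second.

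**Lemma 4.** *Assume (F1). Then $\mathbb E[\|\xi_K\|^2\mid\mathbf X]\le b^2V_K$.*

*Proof.* The $U_j$ are conditionally independent, and $|p_k(U_j)|\le b$. Block $k$ therefore contributes at most $b^2N_k\operatorname{tr}(\mathbf M_k\mathbf W_k\mathbf M_k)\le b^2z_k$. ∎

**Lemma 5.** *Assume (F1), (M). Then $\|f^K-f\|^2\le CL^2(K^{-2s}+V_K)$, with $C$ not depending on $L$.*

*Proof.* The blocks $k\ge K$ contribute at most $CL^2K^{-2s}$ by Fact 3. For $k<K$ the error is $-\mu_k\mathbf M_k\mathbf f_k$. Since $\mu_k\mathbf M_k\preceq\mathbf I$, its squared length is at most
$$\operatorname{tr}(\mu_k\mathbf M_k)|\mathbf f_k|^2=z_k\ell_k^m|\mathbf f_k|^2 .$$
By (M), $\ell_k^m\le C(k+1)^{2s+1}$. Applying Fact 3 on dyadic ranges of $k$ gives $\sum_{k<K}\ell_k^m|\mathbf f_k|^2\le CL^2K$. It remains to use $z_k\le V_K/K$. ∎

Combining the two lemmas with Theorem 3(iv) gives the following.

**Corollary 6.** *Assume (F1), (M). For every design and all $n,K\ge1$, with $C$ not depending on $L$,*
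$$\mathbb E\|f_n^K-f\|^2\le C(1+L^2)\Big(K^{-2s}+\frac{K^{d+1}\tau_{K-1}}n\Big).$$

## 5 Asymptotics

### 5.1 Minimax Risk and Rates of Convergence

Let $\mathcal R_n=\inf_{\hat f}\sup_{f\in\mathcal F}\mathbb E\|\hat f-f\|^2$. The infimum is over all estimators, including those that use $s$, $L$ and the laws of the regressors. Define
$$K_n=\max\{K\ge1:\ K^{2s+d+1}\tau_{K-1}\le n\}.$$

**Theorem 7** (Minimax risk for every design). *Assume (F2). There are constants $c,C>0$, depending only on $d,s,L$, such that for every design and every $n\ge1$,*
$$cK_n^{-2s}\le\mathcal R_n\le CK_n^{-2s}.$$

The upper bound is Corollary 6 with $K=K_n$ and $m=1/2$. The lower bound is proved in Appendix B.1.

*Remark.* Because the constants are uniform, the design may change with $n$. Since $\tau_k\ge N_k$, no choice of regressors improves on $n^{-2s/(2s+2d+1)}$.

**Corollary 8** (Consistency). *Assume (F2), and let the $X_j$ be copies of $X$. Then $\mathcal R_n\to0$ if and only if no nonzero polynomial vanishes almost surely at $X$.*

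*Proof.* Both conditions are equivalent to $\tau_k<\infty$ for all $k$. ∎

This agrees with the identification condition of Cuesta-Albertos, Fraiman and Ransford (2007). We now evaluate the risk for particular designs.

**Theorem 9** (Rates). *Assume (F2). As $n\to\infty$:*

*(i) (Polynomial tails) Under (G1),*
$$\mathcal R_n\asymp\begin{cases}n^{-2s/(2s+2d+1)},&\beta<2,\\ (\log n/n)^{2s/(2s+2d+1)},&\beta=2,\\ n^{-2s/(2s+2d+\beta-1)},&\beta>2.\end{cases}$$

*(ii) (Exponential tails) Under (G2), $\mathcal R_n\asymp(\log n)^{-2s(1+1/\kappa)}$. For nonsingular normal regressors this is $(\log n)^{-3s}$.*

*(iii) (Limited support) Under (G3), $\mathcal R_n\asymp(\log n)^{-2s}$.*

*(iv) (Counts) Under (G4), $\mathcal R_n\asymp(\log\log n/\log n)^{2s}$.*

The proof is in Appendix B.2.

*Example 1.* A multivariate $t$ vector with $\nu$ degrees of freedom satisfies (G1) with $\beta=\nu$. A vector of independent $t_\nu$ coordinates satisfies it with $\beta=d\nu$, using a cone about $\pm(1,\dots,1)$. Independent Cauchy regressors thus attain the best possible rate when $d=1$, lose a logarithm when $d=2$, and lose a power of $n$ when $d\ge3$.

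*Example 2.* Let $d=1$, and divide the sample equally among $r$ values of $X$ whose arctangents are spaced $\pi/r$ apart. Then $\mathbf G_k=\mathbf I$ for $k<r$, and $\mathbf G_k$ is singular for $k\ge r$. Hence $\mathcal R_n\asymp r^{-2s}+n^{-2s/(2s+3)}$, uniformly in $r$ and $n$.

### 5.2 Unbounded Coefficients

Assumption (F1) excludes a normal error term. The next result shows that the exponents in Theorem 9(i) remain correct for coefficients with an exponential moment. For this larger class we determine the risk only up to a logarithmic factor.

**Proposition 10.** *Assume (F2), and let $M\ge2$. Let $\mathcal R_n'$ be the minimax risk over all densities with $\|f\|_{H^s}\le L$ and $\mathbb Ee^{|A_1|}\le M$. For every design and $n\ge2$,*
$$cK_n^{-2s}\le\mathcal R_n'\le C(\log n)^{2s}K_n^{-2s},$$
*where $C$ also depends on $M$.*

*Proof.* The class contains $\mathcal F$, which gives the lower bound.

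For the upper bound, fix a smooth $\chi$ with $1_{B_{1/4}}\le\chi\le1_{B_{1/2}}$. Let $r=C_0\log n$ with $C_0$ large, and let $f^*$ be the density proportional to $f\chi(\cdot/r)$. Then $\|f^*\|_{H^s}\le C$, and Markov's inequality gives $\|f-f^*\|_1\le2Mn^{-C_0/4}$. Splitting the Fourier integral at radius $y=n^{1/(2s)}$ gives
$$\|f-f^*\|^2\le Cy^{d+1}\|f-f^*\|_1^2+Cy^{-2s}\le C/n.$$
The laws of the sample under $f$ and $f^*$ also differ by at most $C/n$ in total variation.

Under $f^*$, the responses $Y_j/r$ follow the model with density $r^{d+1}f^*(r\,\cdot)$. This density is supported in $B_{1/2}$ and has squared $H^s$ norm at most $Cr^{d+1+2s}$. Apply Corollary 6 with $K=K_n$ and scale back, which multiplies squared errors by $r^{-d-1}$. The result estimates $f^*$ with risk at most $Cr^{2s}K_n^{-2s}$.

Finally, project onto the $L_2$ ball of radius $L$. This does not increase the distance to $f$, and it bounds the loss by $4L^2$. Replacing $f^*$ by $f$ then at most doubles the bound and adds $C/n\le CK_n^{-2s}$. ∎

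## 6 The Estimator in Practice

### 6.1 Computing the Estimate

By Theorem 3(i), each block of coordinates requires one positive definite linear solve of size $N_k$. The blocks do not depend on $K$, and no estimate of the design density is needed. If a proper density is wanted, one can follow Kent and Ruppert (2022) and project onto the closed convex set of square-integrable densities supported in $B_{1/2}$. This cannot increase the error.

### 6.2 Choosing the Number of Terms

The value $K_n$ depends on $s$ and $P$. We replace it using the comparison principle of Goldenshluger and Lepski (2011). Let $\bar K$ be the largest $K$ with $K^{d+1}N_{K-1}\le n$, so that $K_n\le\bar K$ by Lemma 1. Set
$$\Delta(K)=\max_{K\le K'\le\bar K}\big(\|f_n^{K'}-f_n^K\|^2-18b^2V_{K'}\big)_+ .$$
Let $\hat K$ be the smallest minimizer of $\Delta(K)+18b^2V_K$ over $1\le K\le\bar K$.

**Theorem 11** (Adaptation). *Assume (F1), (M). For every design and every $n$,*
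$$\mathbb E\|f_n^{\hat K}-f\|^2\le CK_n^{-2s}.$$

The proof is in Appendix B.3. With $m=1/2$, the estimator involves none of $s$, $L$ and $P$. It therefore attains all the rates of Theorems 7 and 9 simultaneously, with no logarithmic loss.

## A Supporting Facts

**Fact 1** (Petrushev, 1998, Section 3; Logan and Shepp, 1975, for $d=1$). *Let $\mathcal V_k$ be the polynomials of degree at most $k$ that are orthogonal in $L_2(B_1)$ to all polynomials of lower degree. The map*
$$v\mapsto N_k^{1/2}\int_{B_1}v(a)p_k(\theta\cdot a)\,da$$
*is an isometry of $\mathcal V_k$ onto $\mathcal Q_k$, and it vanishes on $\mathcal V_j$ for $j\ne k$.*

Since $L_2(B_1)=\bigoplus_k\mathcal V_k$, this gives (3).

**Fact 2** (Szegő, 1975, Theorem 8.21.8). *Orthonormal Jacobi polynomials with fixed parameters are uniformly bounded on compact subsets of $(-1,1)$.*

**Fact 3.** *If $f$ is supported in $B_{1/2}$, then $\sum_{k\ge K}|\mathbf f_k|^2\le CK^{-2s}\|f\|_{H^s}^2$ for $K\ge1$.*

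*Proof.* The sum is the squared distance in $L_2(B_1)$ from $f$ to the polynomials of degree below $K$. The cosine is a local diffeomorphism near $\{|\cos t|\le1/2\}$. Hence $F(t)=f(\cos t_0,\dots,\cos t_d)$ has periodic $H^s$ norm at most $C\|f\|_{H^s}$.

Truncating the cosine series of $F$ to total frequency below $K$ leaves an $L_2$ error at most $CK^{-s}\|f\|_{H^s}$. The truncation is a polynomial of degree below $K$ in the variables $\cos t_i$. Changing variables back does not increase the error, because the Jacobian is at most one. ∎

**Fact 4.** *For $k\ge1$, $q\in\mathcal Q_k$ and $0<\delta\le1/8$,*
$$\int q^2d\sigma\le2e^{Ck\delta}\int_{|\theta_0|\ge\delta}q^2d\sigma.$$

*Proof.* We use the Remez inequality (Borwein and Erdélyi, 1995, Theorem 5.1.2). It states that a real trigonometric polynomial of degree $N$, bounded by one outside a subset of $[-\pi,\pi)$ of measure $y\le\pi/2$, is bounded everywhere by $e^{CNy}$.

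Write $\theta=(\sin\varphi,e\cos\varphi)$ with $|e|=1$, so that $d\sigma$ is proportional to $|\cos\varphi|^{d-1}d\varphi\,de$. For fixed $e$, the function $F=q^2\cos^{d-1}\varphi$ is a trigonometric polynomial of degree at most $2k+d-1$. The set $E=\{|\sin\varphi|<\delta\}$ has measure at most $y=2\pi\delta$.

Put $I=\int_{E^c}|F|$. By Markov's inequality, $|F|\le I/y$ outside a set of measure $2y$. The Remez inequality gives $\int_E|F|\le e^{Ck\delta}I$. Integrating over $e$ finishes the proof. ∎

**Fact 5** (Talagrand's inequality; Massart, 2000). *Let $Z_j$ be independent centered random vectors in a Euclidean space. Suppose $|Z_j|\le H$ and $\sum_j\mathbb E(\mathbf c\cdot Z_j)^2\le\nu$ for every unit vector $\mathbf c$. Then $S=\sum_jZ_j$ satisfies, with an absolute constant $C$,*
$$\mathbb P\{|S|>2\mathbb E|S|+C(\sqrt{\nu x}+Hx)\}\le e^{-x},\qquad x>0.$$

## B Deferred Proofs

### B.1 Lower bound in Theorem 7

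We show that, for every $k\ge1$,
$$\mathcal R_n\ge cD_k,\qquad D_k=\min\{k^{-2s},\ k^{d+1}\tau_k/n\}. \tag{4}$$
This suffices: for $k=K_n$ we have $(k+1)^{2s+d+1}\tau_k>n$, and so $D_k\ge ck^{-2s}$.

The proof is a form of Assouad's method (see Tsybakov, 2009). The perturbations of Proposition 2 may have peaks too high to keep a density nonnegative, so we first spread them out by a random convolution.

**The hypercube.** Let $\rho\in(0,1)$ be a small constant. With the convention $1/0=\infty$, the definition of $D_k$ allows us to choose $t_l\ge0$ with
$$t_l^2\le\frac{\rho^2k^d}{n\lambda_l},\qquad k\sum_lt_l^2=\rho^2D_k.$$
For an array of signs $\epsilon$, put $v_\epsilon=\sum_{i,l}\epsilon_{il}t_lv_{il}$. By Proposition 2(ii),
$$\|v_\epsilon\|_{H^r}\le C\rho k^{r-s}\qquad\text{for }r\in\{0,1,s\}. \tag{5}$$

Let $\mathcal A$ be the set of points of a cubic lattice that lie in $B_{1/8}$. Let $\Gamma=|\mathcal A|^{-1/2}\sum_{a\in\mathcal A}\eta_a\delta_a$, with independent standard normal $\eta_a$. By uniform convergence of Riemann sums, we can take the lattice so fine that
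$$\operatorname{Var}\{\Gamma*v(x)\}=|\mathcal A|^{-1}\sum_av(x-a)^2\le C\|v\|^2\quad\text{for all }x, \tag{6}$$
whenever $v$ is one of the finitely many $v_\epsilon$ or their first partial derivatives. For each $\omega$ we have $\mathbb E|\tilde\Gamma(\omega)|^2=1$ and $\mathbb E|\tilde\Gamma(\omega)|^4\le3$. Hölder's inequality then gives $\mathbb E|\tilde\Gamma(\omega)|\ge3^{-1/2}$.

Mix the density in (F2) with a small amount of a smooth density. This gives $f_0\in\mathcal F$ with $\|f_0\|_{H^s}<L$ and $f_0\ge2c_0>0$ on $B_{1/3}$. Set
$$f_\epsilon=f_0+\Gamma*v_\epsilon .$$
The perturbation is supported in $B_{1/4}$ and has integral zero.

**Admissibility.** Call $\epsilon$ admissible if $\|\Gamma*v_\epsilon\|_\infty\le c_0$ and $\|\Gamma*v_\epsilon\|_{H^s}\le L-\|f_0\|_{H^s}$. In that case $f_\epsilon\in\mathcal F$, and $R_\theta f_\epsilon\ge c_1>0$ on $[-1/4,1/4]$ for all $\theta$.

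Fix $p>(d+1)\max(1,1/s)$ and write $F=\Gamma*v_\epsilon$. The Sobolev embedding, applied to $F(\cdot/k)$, gives
$$\|F\|_\infty\le Ck^{(d+1)/p}\big(\|F\|_p+k^{-1}\|\nabla F\|_p\big).$$
Since $F$ is Gaussian, (5) and (6) yield $\mathbb E\|F\|_\infty\le C\rho k^{(d+1)/p-s}\le C\rho$. Also $\mathbb E\|F\|_{H^s}^2=\|v_\epsilon\|_{H^s}^2\le C\rho^2$. Each fixed $\epsilon$ is therefore admissible with probability at least $1-C\rho$.

**Information.** Suppose $\epsilon$ and $\epsilon'$ are admissible and differ only at $(i,l)$. Bound each conditional Kullback–Leibler divergence by the $\chi^2$ divergence. The divergence between the two laws of the sample is then at most
$$I_{il}=\frac{4nt_l^2}{c_1}\int\|R_\theta(\Gamma*v_{il})\|^2dP(\theta).$$
By Plancherel's theorem and $\mathbb E|\tilde\Gamma|^2=1$, we have $\mathbb E\|R_\theta(\Gamma*v_{il})\|^2=\|R_\theta v_{il}\|^2$. Proposition 2(i) gives $\mathbb EI_{il}\le C\rho^2$.

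**Separation.** Define $u_{il}$ by $\tilde u_{il}=\tilde v_{il}\tilde\Gamma/|\tilde\Gamma|$. Almost surely $\tilde\Gamma\ne0$ almost everywhere, and then the $u_{il}$ are real and orthonormal. Put
$$S_{il}=\langle\Gamma*v_{il},u_{il}\rangle=(2\pi)^{-d-1}\int|\tilde\Gamma|\,|\tilde v_{il}|^2.$$
Then $\mathbb ES_{il}\ge3^{-1/2}$, and $\mathbb ES_{il}^2\le1$ by Jensen's inequality. The Cauchy–Schwarz inequality gives
$$\mathbb P(S_{il}\ge1/4)\ge(3^{-1/2}-1/4)^2>1/10.$$

**Conclusion.** Let $E_{il}(\epsilon)$ be the event that $\epsilon$ and its neighbor $\epsilon'$ at $(i,l)$ are admissible, that $I_{il}\le1/2$, and that $S_{il}\ge1/4$. If $\rho$ is small enough, depending only on $d,s,L$, each such event has probability at least $1/20$.

On $E_{il}(\epsilon)$, Pinsker's inequality bounds the total variation distance between the two laws by $1/2$. Hence every estimator $\hat f$ satisfies
$$\mathbb E_{f_\epsilon}\langle\hat f-f_\epsilon,u_{il}\rangle^2+\mathbb E_{f_{\epsilon'}}\langle\hat f-f_{\epsilon'},u_{il}\rangle^2\ge\tfrac14(2t_lS_{il})^2\ge t_l^2/16.$$
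For each value of $\Gamma$, Bessel's inequality now gives
$$\sup_{f\in\mathcal F}\mathbb E\|\hat f-f\|^2\ge\operatorname*{ave}_\epsilon\,1_{\{\epsilon\text{ admissible}\}}\sum_{i,l}\mathbb E_{f_\epsilon}\langle\hat f-f_\epsilon,u_{il}\rangle^2\ge\sum_{i,l}\frac{t_l^2}{32}\operatorname*{ave}_\epsilon1_{E_{il}(\epsilon)}.$$
The left side does not depend on $\Gamma$. Averaging over $\Gamma$ bounds it below by $\rho^2D_k/640$, which proves (4). ∎

### B.2 Proof of Theorem 9

By Theorem 7 and the definition of $K_n$, it is enough to prove the following as $k\to\infty$.

- Under (G1), $\tau_k$ has order $k^d$, $k^d\log k$ or $k^{d+\beta-2}$, according as $\beta<2$, $\beta=2$ or $\beta>2$.
- Under (G2), (G3) and (G4), $\log\tau_k$ has order $k^{\kappa/(\kappa+1)}$, $k$ and $k\log k$, respectively.

Since $q^2$ is even for $q\in\mathcal Q_k$, we may symmetrize $P$ under $\theta\mapsto-\theta$. If $X$ has density $g$, the symmetrized design has $\sigma$-density
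$$g_{\mathbb S}(\theta)=c_d|\theta_0|^{-d-1}g(\theta_1/\theta_0,\dots,\theta_d/\theta_0).$$

**(i) Polynomial tails.** Put $\gamma=(\beta-1)_+$ and $h(\theta)=(|\theta_0|+1/k)^\gamma$. By (G1), $g_{\mathbb S}\ge c|\theta_0|^\gamma$. Fact 4 with $\delta=1/(8k)$ then gives $\int q^2dP\ge ck^{-\gamma}\int q^2d\sigma$. Together these bounds imply $\int q^2dP\ge c\int q^2h\,d\sigma$.

For the orthonormal eigenfunctions $q_l$ of $\mathbf G_k$, the Cauchy–Schwarz inequality gives
$$1\le\int q_l^2h\,d\sigma\int q_l^2h^{-1}d\sigma\le C\lambda_l\int q_l^2h^{-1}d\sigma.$$
Since $\sum_lq_l^2=N_k$, we get $\tau_k\le CN_k\int h^{-1}d\sigma$. The integral has order $1$, $\log k$ or $k^{\gamma-1}$, according as $\gamma<1$, $\gamma=1$ or $\gamma>1$. This proves the upper bounds.

For $\beta<2$ the lower bound is in Lemma 1. Let $\beta\ge2$, and let $e$ be a unit vector in the cone of (G1). For some $r_0>0$, we have $g_{\mathbb S}\le C|\theta_0|^\gamma$ within geodesic distance $2r_0$ of $\pm(0,e)$.

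Take $\vartheta$ within $r_0$ of $(0,e)$. Fix an integer $r>(d+\gamma)/2$, let $j=\lfloor k/r\rfloor+1$, and put
$$q(\theta)=\Big(\frac{\sin j\varphi}{j\sin\varphi}\Big)^r,\qquad\cos\varphi=\theta\cdot\vartheta.$$
This is a polynomial in $\theta\cdot\vartheta$ of degree $r(j-1)\le k$, with the parity of its degree. Thus $q\in\mathcal Q_{r(j-1)}$, and $q(\vartheta)=1$.

Let $\varrho$ be the distance from $\theta$ to $\{\vartheta,-\vartheta\}$. Then $|q|\le C(1+k\varrho)^{-r}$ and $|\theta_0|^\gamma\le h(\vartheta)(1+k\varrho)^\gamma$. Splitting the integral at $\varrho=r_0$,
$$\int q^2dP\le Ch(\vartheta)\int(1+k\varrho)^{\gamma-2r}d\sigma+Ck^{-2r}\le Ck^{-d}h(\vartheta).$$
By Lemma 1, $\Lambda_k(\vartheta)\ge ck^d/h(\vartheta)$. Integrating over these $\vartheta$ matches the upper bound.

**(ii) Exponential tails.** Let $\delta=k^{-1/(\kappa+1)}$, so that $k\delta=\delta^{-\kappa}=k^{\kappa/(\kappa+1)}$. On $\{|\theta_0|\ge\delta\}$ we have $g_{\mathbb S}\ge c\exp(-C\delta^{-\kappa})$. By Fact 4, every eigenvalue of $\mathbf G_k$ is at least $ce^{-Ck\delta}$. Hence $\tau_k\le CN_ke^{Ck\delta}$.

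For the lower bound, let $j=\lfloor k/2\rfloor$, let $T_j$ be the Chebyshev polynomial, and put
$$q(\theta)=T_j\Big(\frac{1+\delta^2-2\theta_0^2}{1-\delta^2}\Big)\in\mathcal Q_{2j}.$$
Then $|q|\le1$ on $\{|\theta_0|\ge\delta\}$. The maximum of $|q|$ is attained where $\theta_0=0$, and equals $H=\cosh(2j\operatorname{artanh}\delta)\ge e^{2j\delta}/2$.

Bernstein's inequality along meridians gives $q\ge H/2$ within distance $1/(2k)$ of $\{\theta_0=0\}$. So $\int q^2d\sigma\ge cH^2/k$. By (G2), $\int q^2dP\le1+CH^2\exp(-c\delta^{-\kappa})$. Therefore
$$\tau_k\ge\tau_{2j}\ge\frac{\int q^2d\sigma}{\int q^2dP}\ge\frac ck\,e^{ck\delta}.$$

**(iii) Limited support.** Some cap of radius $2r_0$ and its antipode have $P$-measure zero. For $\vartheta$ in the concentric cap of radius $r_0$, the polynomial $(\theta\cdot\vartheta)^k$ shows that $\Lambda_k(\vartheta)\ge(\cos r_0)^{-2k}$. Thus $\tau_k\ge ce^{ck}$.

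For the upper bound, let $q\in\mathcal Q_k$ satisfy
$$\int q^2dP=\mathbb E\big[q(1,X)^2(1+|X|^2)^{-k}\big]\le1. \tag{7}$$
Then $q(1,\cdot)$ has $L_2$ norm at most $e^{Ck}$ on a fixed cube. Expand it in the orthonormal tensor Legendre polynomials of that cube, whose monomial coefficients are at most $e^{Ck}$. It follows that all coefficients of $q$ are at most $e^{Ck}$ in absolute value, and so $\Lambda_k\le e^{Ck}$.

**(iv) Counts.** By (G4), condition (7) implies $|q(1,x)|\le e^{Ck\log k}$ on $\{0,\dots,k\}^d$. Tensor Lagrange interpolation on this grid bounds all coefficients of $q$ by $e^{Ck\log k}$. Hence $\Lambda_k\le e^{Ck\log k}$.

Conversely, take $q(\theta)=\prod_{i=0}^{k-1}(\theta_1-i\theta_0)$. For a nonnegative integer $x_1$ we have $0\le q(1,x)\le x_1^k$, so (7) holds. On the set $\{\theta_0\ge1/2,\ \theta_1\le-1/2\}$, which has positive measure, $|q|\ge2^{-k}k!$. Thus $\tau_k\ge c\,4^{-k}(k!)^2$. ∎

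### B.3 Proof of Theorem 11

**Concentration.** Condition on $\mathbf X$, fix $K$, and put $\eta=\min(m,1/2)$. In coordinates, $\xi_K=\sum_jZ_j$. The $Z_j$ are independent and centered, with blocks
$$N_k^{1/2}\mathbf M_k\phi_k(\Theta_j)\{p_k(U_j)-\mathbb E[p_k(U_j)\mid\mathbf X]\},\qquad k<K.$$
By Theorem 3(ii), $|\mathbf M_k\phi_k|^2\le N_k\|\mathbf M_k\|^2\le\ell_k^{-m}\operatorname{tr}\mathbf M_k$. Since $\ell_k^{-m}\le(k+1)^{-\eta}$,
$$|Z_j|^2\le4b^2\sum_{k<K}z_k\ell_k^{-m}\le CV_KK^{-\eta}.$$

Next we bound the variance in a fixed direction. For $F=\sum_{k<K}y_kp_k$, the function $F(\theta\cdot a)$ has $L_2(B_1)$ norm $|y|$. It is also bounded by $b\sqrt K|y|$ on $B_{1/2}$. Therefore
$$\int F(\theta\cdot a)^2f(a)\,da\le bL\sqrt K\,|y|^2.$$
For a unit vector $\mathbf c=(\mathbf c_k)_{k<K}$, apply this to observation $j$ with $y_k=N_k^{1/2}\mathbf c_k^T\mathbf M_k\phi_k(\Theta_j)$. Summing over $j$ gives
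$$\sum_j\mathbb E[(\mathbf c\cdot Z_j)^2\mid\mathbf X]\le bL\sqrt K\sum_{k<K}N_k\mathbf c_k^T\mathbf M_k\mathbf W_k\mathbf M_k\mathbf c_k\le bLV_KK^{-1/2}.$$

By Lemma 4 and Fact 5, with conditional probability at least $1-e^{-x}$,
$$\|\xi_K\|\le V_K^{1/2}\{2b+CK^{-\eta/2}(1+x)\}.$$
Integrating this tail bound and using $V_K\le K^{d+1}$, we obtain
$$\mathbb E\big(\|\xi_K\|^2-9b^2V_K\big)_+\le CK^{d+1}\exp(-cK^{\eta/2}). \tag{8}$$

**Comparison.** Now let $K=K_n$. The definitions of $\Delta$ and $\hat K$ give
$$\|f_n^{\hat K}-f_n^K\|^2\le\Delta(K\wedge\hat K)+18b^2V_{K\vee\hat K}\le2\{\Delta(K)+18b^2V_K\}.$$
For $K'>K$, the difference $f_n^{K'}-f_n^K$ consists of the blocks $K\le k<K'$. Since $\|\mathbf M_k\mathbf W_k\|\le1$,
$$\|f_n^{K'}-f_n^K\|^2\le2\sum_{k\ge K}|\mathbf f_k|^2+2\|\xi_{K'}\|^2.$$
Fact 3 and (8) therefore give
$$\mathbb E\Delta(K)\le CK^{-2s}+C\sum_{K'>K}(K')^{d+1}\exp\{-c(K')^{\eta/2}\}\le CK^{-2s}.$$
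By Theorem 3(iv) and Corollary 6, both $\mathbb EV_K$ and $\mathbb E\|f_n^K-f\|^2$ are at most $CK^{-2s}$. The triangle inequality completes the proof. ∎
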